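\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\MA}{\mathcal{M}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\epe}{epe}

\title{The Sharp Limit of Corner Rounding in Photolithography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a polygon can be printed in the Hopkins model of photolithography when the mask is chosen optimally. Let $\kappa$ be the cut-off frequency of the optical system. If the print must tolerate a variation $\varepsilon$ of the exposure threshold, the least edge placement error is
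$$\kappa^{-1}\exp\Big(-\big(\sqrt{\pi^3/(8G)}+o(1)\big)\sqrt{\log(1/\varepsilon)}\Big),$$
where $G$ is Catalan's constant. This law holds until the error reaches the size $\exp(-\Theta(\kappa/\log\kappa))$, which we show to be the optimal value of the unpenalized inverse problem. The lower bounds hold for all masks and the upper bounds are attained by binary ones. The method also gives the leading constant in Minsky and Papert's problem on the intersection of two majorities.
\end{abstract}

\section{Introduction}

In photolithography the image of a mask is projected on a light-sensitive film, and the printed pattern is the region where the intensity exceeds a threshold. The lenses transmit spatial frequencies only up to about $\kappa=k\,\mathrm{NA}$, the wavenumber times the numerical aperture. The image is therefore blurred at the length $1/\kappa$, and the corners of a circuit come out round. The inverse problem is to redesign the mask so that the print is as close as possible to the target.

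Cobb \cite{Cobb} treated this as a problem of optimal design, and many numerical methods have followed, see for instance \cite{PM,CL,BS}. Rondi and Santosa \cite{RS} gave it a variational formulation. They proved existence of minimizers and convergence of a phase-field approximation, and they observed that the masks in their class cannot print a corner exactly. With Wang \cite{RSW} they treated more general optics and added a penalty that makes the print stable under changes of the threshold. These results do not say how good the best print is. The engineering literature also asks how much of the rounding can be removed by correcting the mask, and how much is forced by the band limit \cite{SPIE}. To our knowledge, not even the order of the optimal error was known.

We answer this question for every polygonal target. Theorem~\ref{main1} gives the trade-off between accuracy and stability, with the exact constant in the exponent. This constant does not depend on the polygon, its angles, the threshold or the illumination. Theorem~\ref{main2} shows that, when no stability is required, the optimal error in the distance of \cite{RS,RSW} is $\exp(-\Theta(\kappa/\log\kappa))$.

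It is well known that band-limited functions can have fine features at the price of a small amplitude \cite{FK}. The exact price of a corner comes from real algebraic geometry. Near a corner, the intensity minus the threshold has one sign in one quadrant and the opposite sign in the other three. This forces the amoeba of its complex zero set to contain a large square. By a theorem of Passare and Rullg{\aa}rd \cite{PR}, its Ronkin function is then a subsolution of a Monge--Amp\`ere equation on that square. Comparison with the solution gives the first lower bound at the center of the square, and the second near the middle of a side. Conversely, we turn the solution into a nearly optimal image by means of a positivity property of theta sums.

The same sign pattern occurs in the theory of perceptrons. Minsky and Papert \cite{MP} showed that the degree needed to sign-represent the intersection of two majorities on $n$ bits is unbounded. It is $O(\log n)$ by Beigel, Reingold and Spielman \cite{BRS}, and $\Omega(\log n)$ by Sherstov \cite{Sh}. We find that it is asymptotic to $(\sqrt2/\pi)\log n$.

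The paper is organized as follows. Section~\ref{model} describes the model and states the results, and Section~\ref{prel} collects the tools. In Section~\ref{corner} we solve an extremal problem for a single corner. In Section~\ref{masks} we pass from corners to polygons and from images to binary masks. The main theorems are proved in Section~\ref{analysis}. Section~\ref{perc} treats perceptrons, and Section~\ref{disc} discusses the scope of the results.

\section{Description of the inverse problem}\label{model}

\subsection{The optical model}

We write $B_r$ for the open disc of radius $r$ centered at $0$, $|\cdot|$ for area, $P$ for perimeter, and $\hat f(\xi)=\int f(z)e^{-\rmi\xi\cdot z}\rmd z$. Logarithms are natural.

We fix $R>0$, a threshold $0<h<1$, a coherency coefficient $0\le\sigma<1$, and a kernel $K\in L^1(\R^2)$ with $\hat K=1$ on $B_1$ and $\hat K=0$ outside some $B_\Lambda$. The light source is a probability measure $\mu$ on $\{|\omega|\le\sigma\}$. Let $A$ be the set of measurable $u:\R^2\to[0,1]$ vanishing outside $B_R$. For $\kappa\ge3$ we put $K_\kappa(z)=\kappa^2K(\kappa z)$. The intensity produced by the mask $u\in A$ is
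\begin{equation}
I(u)(z)=\int\big|K_\kappa*(e^{\rmi\kappa\omega\cdot}u)(z)\big|^2\rmd\mu(\omega).
\end{equation}
This is the Hopkins formula with mutual intensity $\int e^{\rmi\kappa\omega\cdot z}\rmd\mu(\omega)$. It includes the model of \cite{RS}, where $\hat K$ is smooth and $\mu$ is uniform on a small disc. The Jinc kernel is discussed in Section~\ref{disc}.

Since $K$ is integrable, there are $M_0$ and $R'>R$, independent of $u$ and $\kappa$, such that
\begin{equation}\label{bounds}
I(u)\le M_0\ \text{ in }\R^2,\qquad I(u)\le h/2\ \text{ outside }B_{R'}.
\end{equation}
The spectrum of $I(u)$ lies in $\overline B_{2\Lambda\kappa}$. By the Paley--Wiener and Phragm\'en--Lindel\"of theorems, $I(u)$ extends to an entire function with
\begin{equation}\label{growth}
|I(u)(z)|\le M_0e^{2\Lambda\kappa|\operatorname{Im}z|},\qquad z\in\mathbb C^2.
\end{equation}
The pattern printed at threshold $h'$ is $\Omega_{h'}(u)=\{I(u)>h'\}$, and $\Omega(u)=\Omega_h(u)$. A \emph{pixel mask} is an element of $A$ that is the characteristic function of a finite union of squares of a grid. The mesh of the grid is not prescribed.

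\subsection{The optimal error}

The target $\Omega_0\Subset B_R$ is a nonempty open Lipschitz set bounded by finitely many disjoint simple closed polygonal curves. We measure the error by the distance used in \cite{RS,RSW} and by the edge placement error,
$$d(\Omega,\Omega_0)=|\Omega\Delta\Omega_0|+|P(\Omega)-P(\Omega_0)|,\qquad
\epe(\Omega)=\sup_{z\in\Omega\Delta\Omega_0}\dist(z,\partial\Omega_0).$$
An error in the exposure dose amounts to a change of threshold. The best accuracy compatible with a tolerance $\varepsilon\ge0$ is thus
$$E(\kappa,\varepsilon)=\inf_{u\in A}\ \sup_{|h'-h|\le\varepsilon}\epe(\Omega_{h'}(u)).$$
The letters $c,C$ denote positive constants depending at most on $\Omega_0,R,h,\sigma,K$. They may change from line to line. We set
$$G=\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2},\qquad c_*=\sqrt{\frac{\pi^3}{8G}}=2.057\ldots$$

\begin{teo}\label{main1}
There is $c_0>0$ with the following property. For every $0<\eta<1$ there is $\varepsilon_0>0$ such that, if $0<\varepsilon\le\varepsilon_0$ and $\sqrt{\log(1/\varepsilon)}\le c_0\kappa/\log\kappa$, then
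$$e^{-(c_*+\eta)\sqrt{\log(1/\varepsilon)}}\le\kappa\,E(\kappa,\varepsilon)\le e^{-(c_*-\eta)\sqrt{\log(1/\varepsilon)}}.$$
The upper bound is achieved by a pixel mask.
\end{teo}

\begin{teo}\label{main2}
For all sufficiently large $\kappa$, every $u\in A$ satisfies
$$|\Omega(u)\Delta\Omega_0|\ge e^{-C\kappa/\log\kappa},$$
and some pixel mask $u$ satisfies
$$d(\Omega(u),\Omega_0)+\epe(\Omega(u))\le e^{-c\kappa/\log\kappa}.$$
\end{teo}

Since $E$ is nondecreasing in $\varepsilon$, the two theorems cover all small tolerances. If $\varepsilon$ is below the range of Theorem~\ref{main1}, then $\log(1/E)$ is comparable to $\kappa/\log\kappa$.

\subsection{Coordinates at a vertex}

Let $\varsigma=2\chi_{\Omega_0}-1$. At a vertex $v$, let $a_v,b_v$ be the linearly independent unit vectors along the two edges leaving $v$. For a length $\ell>0$ put
$$T_v(x,y)=v+\ell(xa_v+yb_v).$$
Let $\varsigma_v=1$ if the interior angle is less than $\pi$, and $\varsigma_v=-1$ otherwise. There is $\ell_0>0$ such that, for $\ell\le\ell_0$, the sets $T_v([-1,1]^2)$ are disjoint and, for $(x,y)\in[-1,1]^2$ with $\min(x,y)\ne0$,
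\begin{equation}\label{chart}
\begin{gathered}
\varsigma(T_v(x,y))=\varsigma_v\sgn\min(x,y),\\
c\ell\,|\min(x,y)|\le\dist(T_v(x,y),\partial\Omega_0)\le2\ell\,|\min(x,y)|.
\end{gathered}
\end{equation}

\section{Mathematical preliminaries}\label{prel}

\subsection{Amoebas and the Monge--Amp\`ere measure}

The Monge--Amp\`ere measure of a convex function $V$ is $\MA V(S)=|\partial V(S)|$, where $\partial V$ is the subdifferential. We use three standard facts, see \cite[Chapter~2]{Fig}. First, $\MA(V_1+V_2)\ge\MA V_1+\MA V_2$. Second, every finite measure on a disc is the Monge--Amp\`ere measure of a continuous convex function vanishing on the boundary. Third, if $V_1,V_2$ are convex and continuous on the closure of a bounded convex domain, with $\MA V_1\ge\MA V_2$ inside and $V_1\le V_2$ on the boundary, then $V_1\le V_2$.

The \emph{amoeba} of a nonzero polynomial $p(x,y)$ is the set of $(s,t)\in\R^2$ such that $p$ has a zero on the torus $|x|=e^s$, $|y|=e^t$. The \emph{Ronkin function} $N_p(s,t)$ is the mean of $\log|p|$ on this torus. It is finite, convex and nondecreasing in each variable.

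\begin{teo}[Passare and Rullg{\aa}rd]\label{PRteo}
On the amoeba, $\MA N_p$ is at least $\pi^{-2}$ times Lebesgue measure. The total mass of $\MA N_p$ is the area of the Newton polygon of $p$.
\end{teo}

See \cite{PR}, or \cite[Lemma~1 and Corollary~1]{MR}. For a function $f$ that is real at real points, let $\Pi_f(s,t)$ be the product of the four values $f(\pm e^s,\pm e^t)$.

\begin{lem}\label{four}
If $p$ is a real polynomial and $\Pi_p(s,t)<0$, then $(s,t)$ lies in the amoeba of $p$.
\end{lem}

\begin{proof}
Otherwise the number of zeros of $p(x,\cdot)$ in $|y|<e^t$ is constant on the circle $|x|=e^s$. For $x=\pm e^s$, this number is even exactly when $p(x,e^t)p(x,-e^t)>0$. Hence $\Pi_p(s,t)>0$.
\end{proof}

\subsection{The solution on a square}

Up to scaling, the next function is the surface tension of domino tilings \cite{CKP,KOS}. We derive what we need by the partial Legendre transform.

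\begin{lem}\label{Ulem}
There is a convex $U\in C([-1,1]^2)$, even in each variable and smooth in the interior, with $\det D^2U=1$ inside and $U=0$ on the boundary. Moreover, for $0<\tau<1$,
\begin{equation}\label{Uval}
\min U=U(0,0)=-\frac{8G}{\pi^2},\qquad U(1-\tau,0)\le-\frac{2\tau}{\pi}\log\frac{2}{\pi\tau}.
\end{equation}
\end{lem}

\begin{proof}
Let $W(\xi,t)$ be the Poisson integral in the strip $|t|<1$ of the boundary values $|\xi|$, that is,
$$W(\xi,t)=\int_\R|\xi-q|\,k_t(q)\rmd q,\qquad k_t(q)=\frac{\cos(\pi t/2)\cosh(\pi q/2)}{\cosh\pi q+\cos\pi t}.$$
Each $k_t$ is an even, positive probability density. Thus $W\ge|\xi|$, $W_{\xi\xi}=2k_t>0$, and $W_\xi(\cdot,t)$ maps $\R$ onto $(-1,1)$. The function $U(s,t)=\max_\xi(s\xi-W(\xi,t))$ is therefore smooth, nonpositive and even in each variable on $(-1,1)^2$. At the maximizing $\xi$ we have
$$U_s=\xi,\qquad U_{ss}=1/W_{\xi\xi}>0,\qquad \det D^2U=-W_{tt}/W_{\xi\xi}=1.$$
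As $|t|\to1$ we have $U\ge-W(0,t)\to0$. For $\xi\ge1$ we have $W(\xi,t)-\xi\le Ce^{-\pi\xi/2}$ uniformly in $t$, so $U\ge-\xi(1-|s|)-Ce^{-\pi\xi/2}$. Hence $U$ tends to $0$ at the boundary. Next,
$$-U(0,0)=W(0,0)=\int_0^\infty\frac{q\rmd q}{\cosh(\pi q/2)}=\frac{8G}{\pi^2}.$$
Finally, $\xi=U_s(1-\tau,0)$ satisfies $\tau=\int_\xi^\infty\rmd q/\cosh(\pi q/2)\ge(2/\pi)e^{-\pi\xi/2}$, and convexity gives $U(1-\tau,0)\le-\tau\xi$.
\end{proof}

\subsection{Theta sums}

For a positive definite $2\times2$ matrix $Q$ and $\xi,\phi\in\R^2$, let
$$\Theta(Q,\xi,\phi)=\sum_{n\in\Z^2}(-1)^{n_1n_2}e^{\rmi n\cdot\phi}e^{-Q(n-\xi)\cdot(n-\xi)/2}.$$
These signs are the ones that produce Harnack curves by patchworking \cite{IV}. The next lemma is a form, for the Dirac comb, of the positivity of Gaussian averages of Wigner distributions \cite{dB}. We recall that $\vartheta_\gamma(\phi)=\sum_{j\in\Z}e^{-\gamma j^2+\rmi j\phi}$ is positive for $\gamma>0$ and real $\phi$, by Poisson summation.

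\begin{lem}\label{theta}
If $\det Q<\pi^2$, then $\Theta(Q,\xi,0)>0$ for every $\xi$.
\end{lem}

\begin{proof}
Put $a=Q_{11}$, $b=Q_{12}/a$ and $D=\det Q$, so that $Qz\cdot z=a(z_1+bz_2)^2+Dz_2^2/a$. Poisson summation in $n_1$, with $j=n_2$, shows that $\sqrt{a/2\pi}\,\Theta(Q,\xi,0)$ equals
$$\sum_{j,k\in\Z}\exp\Big(-\frac{\pi^2(j+2k)^2+D(j-\xi_2)^2}{2a}+\rmi\pi(j+2k)\big(\xi_1-b(j-\xi_2)\big)\Big).$$
Substitute $j=l+l'$ and $k=-l'$, and let $\gamma=(\pi^2-D)/(2a)>0$. The sum becomes
$$\sum_{l,l'\in\Z}e^{-\gamma(l-l')^2}c_l\overline{c_{l'}}=\frac1{2\pi}\int_0^{2\pi}\vartheta_\gamma(\phi)\Big|\sum_lc_le^{\rmi l\phi}\Big|^2\rmd\phi>0,$$
where $c_l=\exp\big(-(D/a)(l-\xi_2/2)^2+\rmi\pi l(\xi_1+b\xi_2)-\rmi\pi bl^2\big)$.
\end{proof}

Let $V$ be smooth and convex on an open square $S$, with $\det D^2V>\pi^{-2}$, and let $V^*(\xi)=\sup_{\zeta\in S}(\xi\cdot\zeta-V(\zeta))$. Let $S'\subset S$ be compact. Let $O$ be the intersection of the open set $\nabla V(S)$ with an open disc centered at $0$ that contains $\nabla V(S')$. For $L\ge1$ define the real Laurent polynomial
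\begin{equation}\label{pL}
p_L(X,Y)=\sum_{n\in\Z^2\cap LO}(-1)^{n_1n_2}e^{-L^2V^*(n/L)}X^{n_1}Y^{n_2}.
\end{equation}

\begin{prop}\label{laplace}
There is $b>0$, depending on $V$ and $S'$, such that the following holds for large $L$. Let $(\log|X|,\log|Y|)=L\zeta$ with $\zeta\in S'$, and let $q=e^{-L^2V(\zeta)}p_L(X,Y)$.
\begin{enumerate}
\item[(a)] We have $|q|\le1/b$.
\item[(b)] For real $X,Y$, we have $q\le-b$ if both are negative, and $q\ge b$ otherwise.
\item[(c)] If $X>0$ and $\partial_2V(\zeta)=\partial_1\partial_2V(\zeta)=0$, then $\operatorname{Re}q\ge b$. The same holds with the two variables exchanged.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Q=D^2V(\zeta)^{-1}$, $\xi=L\nabla V(\zeta)$ and $\phi=(\arg X,\arg Y)$. The $n$th term of $q$ has modulus $e^{-L^2D_\zeta(n/L)}$, where $D_\zeta(z)=V^*(z)+V(\zeta)-\zeta\cdot z$. The function $D_\zeta$ is convex, and smooth near $\nabla V(\zeta)$. At that point it vanishes with its gradient and has Hessian $Q$. By compactness and convexity there is $b'>0$, independent of $\zeta\in S'$, such that
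$$L^2D_\zeta(n/L)\ge b'\min\{|n-\xi|^2,L|n-\xi|\}\ge b'(|n-\xi|-1).$$
If $|n-\xi|$ is bounded and $L$ is large, then $n\in LO$ and
$$L^2D_\zeta(n/L)=\tfrac12Q(n-\xi)\cdot(n-\xi)+O(1/L).$$
Hence $q=\Theta(Q,\xi,\phi)+o(1)$, uniformly in $\zeta$ and $\phi$. This proves (a).

The matrices $Q$ range over a compact set on which $\det Q<\pi^2$, and $\Theta(Q,\xi,0)$ is $2\Z^2$-periodic in $\xi$. By Lemma~\ref{theta} it has a positive lower bound. For $\phi=(\pi,0)$, $(0,\pi)$, $(\pi,\pi)$, a shift of $n$ shows that $\Theta(Q,\xi,\phi)$ equals, respectively,
$$\Theta(Q,\xi+(0,1),0),\qquad\Theta(Q,\xi+(1,0),0),\qquad-\Theta(Q,\xi+(1,1),0).$$
This proves (b). In case (c), $Q$ is diagonal and $\xi_2=\phi_1=0$. Then
$$\Theta(Q,\xi,\phi)=\sum_{j\in\Z}e^{-Q_{11}(j-\xi_1)^2/2}\,\vartheta_{Q_{22}/2}(\phi_2+\pi j),$$
which again has a positive lower bound.
\end{proof}

\subsection{Cut-off functions}

We use the classical cut-offs of \cite[Section~1.4]{Hor}. Fix a radial, radially nonincreasing probability density in $C_0^\infty(B_1)$. Rescale it to $B_{\rho/m}$, and let $\theta_{m,\rho}$ be its $m$-fold convolution power, which is supported in $B_\rho$. Placing at most one derivative on each factor gives
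\begin{equation}\label{cut}
\|\partial^\alpha(f*\theta_{m,\rho})\|_\infty\le(Cm/\rho)^{|\alpha|}\|f\|_\infty,\qquad|\alpha|\le m.
\end{equation}
The one-dimensional marginal of $\theta_{m,\rho}$ is even and nonincreasing on $[0,\infty)$, because convolution preserves this class of densities.

\section{Analysis of a single corner}\label{corner}

All constants $C$ in this section are absolute.

\subsection{A comparison estimate}

\begin{prop}\label{barrier}
Let $p$ be a nonzero real polynomial, $s_0\in\R$ and $a>0$. Let $B$ be the subset of $[s_0-a,s_0]^2$ where $\Pi_p\ge0$. Then, for $(s,t)\in[-a,0]^2$,
$$N_p(s_0+s,s_0+t)\le N_p(s_0,s_0)+\frac{a^2}{\pi}\,U\Big(1+\frac sa,1+\frac ta\Big)+2a|B|^{1/2}.$$
\end{prop}

\begin{proof}
Since $N_p$ is convex and nondecreasing in each variable, the function
$$V_1(s,t)=N_p(s_0-a+|s|,\,s_0-a+|t|)-N_p(s_0,s_0)$$
is convex and nonpositive on $[-a,a]^2$. Let $B'$ be the union of the four corresponding copies of $B$. Lemma~\ref{four} and Theorem~\ref{PRteo}, applied in each open quadrant, give $\MA V_1\ge\pi^{-2}(1-\chi_{B'})$. Let $V_2$ solve $\MA V_2=\pi^{-2}\chi_{B'}$ in $B_{2a}$ with zero boundary values. Then $V_2\le0$, and comparison on the square gives $V_1+V_2\le(a^2/\pi)U(\cdot/a)$.

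If $\min V_2=-b$, every vector of length less than $b/(4a)$ is a subgradient of $V_2$ at an interior point. Hence $\pi b^2/(16a^2)\le4|B|/\pi^2$, so $b\le2a|B|^{1/2}$.
\end{proof}

\subsection{The extremal problem}

Let $\mathcal C$ be the class of holomorphic functions on the open unit bidisc that are bounded by $1$ and real at real points. For $0<\delta<1$, let $M(\delta)$ be the supremum of those $\varepsilon$ for which some $f\in\mathcal C$ satisfies
\begin{equation}\label{margin}
f(x,y)\sgn\min(x,y)\ge\varepsilon\quad\text{if }(x,y)\in(-1,1)^2\text{ and }|\min(x,y)|\ge\delta.
\end{equation}

\begin{teo}\label{extremal}
As $\delta\to0^+$,
$$\log\frac1{M(\delta)}=\Big(\frac{8G}{\pi^3}+o(1)\Big)\log^2\frac1\delta.$$
\end{teo}

\begin{proof}
Suppose that $f\in\mathcal C$ satisfies \eqref{margin} with $\delta=e^{-L}$ and $\varepsilon=e^{-\lambda}$, where $L$ is large. Put $k=\lceil(\lambda+3)/\sqrt L\rceil$, and let $p$ be the part of the Taylor series of $f$ of degree less than $k$ in each variable. The coefficients of $f$ are bounded by $1$, so
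$$|f-p|\le8e^{-k\sqrt L}\le\varepsilon/2\qquad\text{for }|x|,|y|\le e^{-\sqrt L}.$$
Therefore $\Pi_p<0$ on $[-L,-\sqrt L]^2$, $N_p(-\sqrt L,-\sqrt L)\le\log2$, and $p(\delta,\delta)\ge\varepsilon/2$.

For a polynomial $q$ of one variable and degree at most $k$, factorization and Jensen's formula show that $\log|q(\delta)|$ exceeds the mean of $\log|q|$ on $|x|=\delta$ by at most $k\log2$. We use this in each variable, and then Proposition~\ref{barrier} and \eqref{Uval}, to get
$$-\lambda-(2k+1)\log2\le N_p(-L,-L)\le\log2-\frac{8G}{\pi^3}(L-\sqrt L)^2.$$
Thus $\lambda\ge(8G/\pi^3-o(1))L^2$.

For the converse, fix $\beta>1/\pi$ and $0<\rho<1$, and now define $L$ by $\sinh(\rho L)=1/\delta$. Take $V=\beta U$ and $S'=[-\rho,\rho]^2$ in \eqref{pL}. Since $U$ is even in each variable, $p_L$ is invariant under $X\mapsto1/X$ and under $Y\mapsto1/Y$. So there is a real polynomial $p$ with
$$p_L(X,Y)=p\Big(\frac{X+X^{-1}}2,\frac{Y+Y^{-1}}2\Big).$$
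Every complex $x$ with $|x|\le1/\delta$ can be written as $(X+X^{-1})/2$ with $1\le|X|\le e^{\rho L}$. As $U\le0$, Proposition~\ref{laplace}(a) gives $|p|\le1/b$ for $|x|,|y|\le1/\delta$.

Let $x,y$ be real in this range. If $|x|\ge1$, then $X$ is real and has the sign of $x$. If $|x|<1$, then $|X|=1$, so $\zeta_1=0$ and $\partial_1V(\zeta)=\partial_1\partial_2V(\zeta)=0$. The same applies to $y$. Parts (b) and (c) of Proposition~\ref{laplace} now give
$$p\ge be^{\beta L^2U(0,0)}\ \text{ if }\max(x,y)\ge1,\qquad p\le-be^{\beta L^2U(0,0)}\ \text{ if }\max(x,y)\le-1.$$
Hence $f(x,y)=-b\,p(-x/\delta,-y/\delta)$ belongs to $\mathcal C$ and satisfies \eqref{margin} with $\varepsilon=b^2e^{-8G\beta L^2/\pi^2}$. We let $\delta\to0$, and then $\beta\to1/\pi$ and $\rho\to1$.
\end{proof}

\subsection{A corner that degenerates only at its vertex}

The margin just obtained can be much smaller than the errors caused by the finite size of the mask. We shall be able to cancel those errors to high order at the vertices, but not along whole edges. We therefore need a second function, which is extremely small only near the vertex. Its construction uses Newman's product \cite{New} and the idea of adding rational approximations of the sign \cite{BRS}.

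\begin{prop}\label{dyadic}
There is an absolute $C_0\ge1$ with the following property. Let $L$ be a large integer, $\delta=e^{-L}$ and $n=\lceil C_0L\log L\rceil$. Then there is a symmetric polynomial $g\in\mathcal C$ such that, at real points with $r=(x^2+y^2)^{1/2}\le1/4$,
\begin{enumerate}
\item[(i)] $g(x,y)\sgn\min(x,y)\ge r^n$ if $|\min(x,y)|\ge\delta$;
\item[(ii)] $\partial_yg(x,y)\ge r^n$ if $|y|\le\delta$ and $x\ge\sqrt\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: one range of scales.} Let $k\le4L$ be a power of two and $b=\lceil L/k\rceil$, so that $L\le kb\le5L$. With $a_j=\delta e^{jb}$, put
$$S(y)=\sum_{j=0}^k\frac{a_jy}{y^2+a_j^2},\qquad Q(y)=\prod_{j=0}^k(y^2+a_j^2),\qquad\Phi(t)=\prod_{j=0}^k(t+e^{-j})^{8b}.$$
Summing two geometric series gives $|S|\le4$ on $\R$. For $\delta\le|y|\le1$, some $a_j$ is within a factor $e^b$ of $|y|$, so $S(y)\sgn y\ge e^{-b}/2$. The odd polynomial $SQ$ has nonnegative coefficients, so $(SQ)'(y)\ge S(y)Q(y)/y$. Also $|Q'/Q|\le\sum_j2|y|/a_j^2$. Thus
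\begin{equation}\label{SQ}
(SQ)'(y)\ge\frac{Q(y)}{2\delta},\qquad|Q'(y)|\le\frac{3Q(y)}{\delta}\qquad\text{for }|y|\le\delta.
\end{equation}
If $e^{-k}\le t\le1$, all the ratios $|t-e^{-j}|/(t+e^{-j})$ are at most $1$, and one of them is at most $1/2$. Moreover $\Phi$ has nonnegative coefficients and degree at most $80L$. Hence, for these $t$,
\begin{equation}\label{Phi}
0\le\Phi(-t)\le2^{-8b}\Phi(t),\qquad|\Phi'(\pm t)|\le80L\,\Phi(t)/t.
\end{equation}

Consider the symmetric polynomial
$$g_k(x,y)=e^{-CLk}Q(x)Q(y)\big[\Phi(x-y)S(y)+\Phi(y-x)S(x)\big],$$
where $C$ is so large that $g_k\in\mathcal C$. Suppose that $2e^{-k}\le r\le1/4$ and $t=x-y\ge0$. Write $Z=e^{-CLk}Q(x)Q(y)\Phi(t)$. We have $Q\ge e^{-4Lk}$ on $\R$ and $\Phi(t)\ge e^{-40Lk}$.

In case (i) we have $|y|\ge\delta$. If $xy\ge0$, the two terms of $g_k$ do not have opposite signs. If $xy<0$, then $r\le t\le1$, and we use \eqref{Phi} with $4\cdot2^{-8b}\le e^{-b}/4$. Either way $g_k\sgn y\ge Ze^{-b}/4$.

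In case (ii) we have $r/2\le t\le1$ and $r\ge\sqrt\delta$. By \eqref{SQ} and \eqref{Phi}, $|g_k|\le8Z$ and
$$\frac{\partial_yg_k}{Z}\ge\frac1{2\delta}-\frac{CL}{\sqrt\delta}-\frac{12}{2^8\delta}\ge\frac1{4\delta}.$$
So there is an absolute $C_1$ such that, for $2e^{-k}\le r\le1/4$,
\begin{equation}\label{block}
\begin{aligned}
g_k\sgn\min(x,y)&\ge e^{-C_1Lk}&&\text{in case (i)},\\
\partial_yg_k&\ge\max\{e^{-C_1Lk},\,|g_k|/(32\delta)\}&&\text{in case (ii)}.
\end{aligned}
\end{equation}

\emph{Step 2: all scales.} Let $2^J$ be the largest power of two not exceeding $4L$. For a large absolute integer $\beta$, set
$$g=\frac1{J+1}\sum_{j=0}^Jw_j\,g_{2^j},\qquad w_j=\Big(\frac{x^2+y^2}2\Big)^{\beta L(J-j)}.$$
Then $g\in\mathcal C$. Fix a point as in (i) or (ii), so that $\delta\le r\le1/4$. Let $k=2^i$ be the least power of two with $2e^{-k}\le r$. Then $4\le k\le4L$ and $r<2e^{-k/2}\le e^{-k/4}$. In case (ii) we also have $|\partial_yw_j|\le2\beta LJw_j/r\le w_j/(64\delta)$.

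By \eqref{block}, each term $w_jg_{2^j}$ with $j\ge i$ contributes to (i), respectively (ii), with the correct sign. The term $j=i$ contributes at least $\frac12e^{-C_1Lk}w_i$. For $j<i$ we have $w_j\le r^{2\beta L}w_i\le e^{-\beta Lk/2}w_i$, while $|g_{2^j}|\le1$ and, by Cauchy's estimate, $|\partial_yg_{2^j}|\le2$. These terms together contribute at most $e^{2L-\beta Lk/2}w_i$ in absolute value. For large $\beta$ this is at most $\frac14e^{-C_1Lk}w_i$. The left side of (i), respectively (ii), is therefore at least
$$\frac{e^{-C_1Lk}(r^2/2)^{\beta LJ}}{4(J+1)}\ge r^{4C_1L+3\beta LJ+L}\ge r^n,$$
for a suitable $C_0$.
\end{proof}

\section{From an image to a mask}\label{masks}

Throughout this section $L$ is a large integer, $\delta$ and $n$ are as in Proposition~\ref{dyadic}, and
\begin{equation}\label{param}
m=\Gamma_2n,\qquad\ell=\Gamma_1m/\kappa,\qquad L\log L\le c_1\kappa.
\end{equation}
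We shall choose first $\Gamma_1$, then the positive integer $\Gamma_2$, and then $c_1\le1$. The last choice makes $\ell$ and $m/\kappa$ as small as we wish. Until $\Gamma_1$, respectively $\Gamma_2$, has been chosen, the constants $c,C$ do not depend on it. The lower bound on $L$ may depend on both. We also fix $R_1<R$ with $\Omega_0\Subset B_{R_1}$.

We use the charts $T_v$ with this $\ell$. The \emph{core} of $v$ is $T_v([-1/12,1/12]^2)$. We put $\varrho(z)=\min\{r,1/12\}$ if $z=T_v(x,y)$ with $|x|,|y|\le1$, and $\varrho(z)=1/12$ elsewhere. Printing errors will be confined to the band
$$\Sigma=\{\dist(\cdot,\partial\Omega_0)<\ell\delta^2\}\cup\bigcup_vT_v\big(\{|x|,|y|\le1/6,\ |\min(x,y)|<\delta\}\big).$$
By \eqref{chart}, $\Sigma$ lies within distance $2\ell\delta$ of $\partial\Omega_0$. Given an edge $\gamma$ and an endpoint $v$, label the directions at $v$ so that $a_v$ points along $\gamma$, and put
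$$\mathcal R_{v,\gamma}=\{v+sa_v+tb_v:\ \ell\sqrt\delta\le s\le\tfrac12\operatorname{length}(\gamma),\ |t|\le\ell\delta\}.$$
The band $\Sigma$ is covered by these parallelograms, together with discs of radius $C\ell\sqrt\delta$ about the vertices and the midpoints of the edges. We have $\varrho\ge\delta$ outside $\Sigma$ and on the parallelograms.

\subsection{The profile of a polygon}

The parameter $\iota$ below will be $1$ for Theorem~\ref{main1} and $0$ for Theorem~\ref{main2}.

\begin{lem}\label{profile}
Let $\iota\in\{0,1\}$. There is a smooth $F:\R^2\to[-1,1]$, equal to $-1$ outside $B_{R_1}$, such that
\begin{enumerate}
\item[(a)] $\|\partial^\alpha F\|_\infty\le C(Cm/\ell)^{|\alpha|}$ for $|\alpha|\le m$;
\item[(b)] on $[-1/12,1/12]^2$, $F\circ T_v$ coincides with some $F_v\in\mathcal C$;
\item[(c)] $\varsigma F\ge\varrho^n/2+\iota M(\delta)/4$ outside $\Sigma$;
\item[(d)] if $\iota=0$, then $\varsigma_v\ell\,\partial_{b_v}F\ge\varrho^n/2$ on each $\mathcal R_{v,\gamma}$.
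\end{enumerate}
\end{lem}

\begin{proof}
Let $f\in\mathcal C$ satisfy \eqref{margin} with $\varepsilon=M(\delta)/2$, let $g$ be as in Proposition~\ref{dyadic}, and put $F_v=\varsigma_v(g+\iota f)/2$. By \eqref{cut} there is $\chi:\R\to[0,1]$, equal to $1$ on $[-1/12,1/12]$ and supported in $[-1/6,1/6]$, with $|\chi^{(j)}|\le(Cm)^j$ for $j\le m$. Let $\chi_v(T_v(x,y))=\chi(x)\chi(y)$.

Choose $c_2\le1$, depending on $\Omega_0$, so that a disc of radius $c_2\ell$ centered outside the cores meets at most one closed edge. Put
$$F_0=\varsigma*\theta_{m,c_2\ell},\qquad F=\Big(1-\sum_v\chi_v\Big)F_0+\sum_v\chi_v\,F_v\circ T_v^{-1}.$$
Property (b) is clear. Property (a) follows from \eqref{cut}, Cauchy's estimates and the Leibniz rule.

Outside the cores, $F_0=\psi\big(\varsigma\dist(\cdot,\partial\Omega_0)/(c_2\ell)\big)$, where $\psi$ is odd and $\psi'/2$ is the marginal of $\theta_{m,1}$. Thus $\psi$ is concave on $[0,\infty)$, equals $1$ on $[1,\infty)$, and satisfies $|\psi''|\le Cm^2$. It follows that $\psi(t)\ge\min(t,1)$ for $t\ge0$, and that $\psi'(t)\ge1/2$ for $|t|\le C\delta$. Consequently, outside the cores, we have $\varsigma F_0\ge\delta^2$ off $\Sigma$ and $\varsigma_v\ell\,\partial_{b_v}F_0\ge c$ on $\mathcal R_{v,\gamma}$.

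For large $L$, both $12^{-n}$ and $M(\delta)$ are less than $\delta^2$. So every function that enters $F$ with nonzero weight satisfies (c) and (d) at the point considered. Taking the convex combination proves (c). It also proves (d), because the weights have zero derivative in the direction $b_v$ on $\mathcal R_{v,\gamma}$.
\end{proof}

\subsection{Slowly varying masks}

\begin{lem}\label{slow}
There is $c_3>0$ with the following property. For large $\kappa$ there is $w\in C_0^\infty(B_R)$, with $0\le w\le1$ and $w=1$ on $B_{R_1}$, such that, if $m\le c_3\kappa$ and $H$ is a real smooth function with
$$\|H\|_\infty\le c_3,\qquad\|\partial^\alpha H\|_\infty\le(c_3\kappa)^{|\alpha|}\quad\text{for }|\alpha|\le m,$$
then some continuous $u\in A$, compactly supported in $B_R$, satisfies
$$\big\|I(u)-w^2(\sqrt h+H)^2\big\|_\infty\le C2^{-m}.$$
The mask $u$ depends continuously on $H$ in the uniform norm.
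\end{lem}

\begin{proof}
Let $\sigma'=(1-\sigma)/2$ and $\rho=(R-R_1)/3$. Put $w=\chi_{B_{R_1+\rho}}*\theta_{j,\rho}$ with $j=\lfloor c\kappa\rfloor$. By \eqref{cut}, $|\hat w(\xi)|\le C(Cj/|\xi|)^j$. If $c$ is small, it follows that $w=w_1+w_2$, where $w_1\in L^2$ has spectrum in $\overline B_{\sigma'\kappa}$ and $\|w_2\|_\infty+\|w_2\|_2\le Ce^{-c\kappa}$.

Fix real Schwartz functions $\varphi,\psi$ such that $\hat\psi(0)=1$, $\hat\varphi=1$ on the support of $\hat\psi$, and $\hat\varphi$ is supported in $B_{\sigma'}$. Rescale them like $K$, and put
$$p=\sqrt h+\varphi_\kappa*H,\qquad u=wp.$$
For small $c_3$ we have $0\le p\le1$, so $u\in A$. Since $(1-\hat\varphi)\hat\psi=0$,
$$H-\varphi_\kappa*H=(\mathrm{Id}-\varphi_\kappa*)(\mathrm{Id}-\psi_\kappa*)^mH.$$
Iterating the bound $\|f-\psi_\kappa*f\|_\infty\le(C/\kappa)\max_i\|\partial_if\|_\infty$, we obtain
$$\|H-\varphi_\kappa*H\|_\infty\le C(Cc_3)^m\le C2^{-m}.$$
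For $|\omega|\le\sigma$, the $L^2$ function $e^{\rmi\kappa\omega\cdot}w_1p$ has spectrum in $\overline B_\kappa$, so convolution with $K_\kappa$ leaves it unchanged. Therefore
$$\|K_\kappa*(e^{\rmi\kappa\omega\cdot}u)-e^{\rmi\kappa\omega\cdot}u\|_\infty\le\|K_\kappa\|_2\|w_2\|_2+\|w_2\|_\infty\le Ce^{-c\kappa}.$$
Thus $\|I(u)-u^2\|_\infty\le Ce^{-c\kappa}\le C2^{-m}$ if $c_3$ is small.
\end{proof}

\subsection{Exact correction at the vertices}

\begin{prop}\label{construct}
There are $\Gamma_1,\Gamma_2,c_1$ such that, for every large $L$ satisfying \eqref{param} and for $\iota\in\{0,1\}$, some pixel mask $u$ satisfies
$$\varsigma\,(I(u)-h)>\iota\,\delta^2M(\delta)\qquad\text{in }\R^2\setminus\Sigma.$$
If $\iota=0$, it also satisfies $\partial_{b_v}I(u)\ne0$ on each $\mathcal R_{v,\gamma}$.
\end{prop}

\begin{proof}
\emph{Step 1: a family of masks.} For a polynomial $q(x,y)$, let $\|q\|$ be the sum of the absolute values of its coefficients. Put $\tau=2^{-m/4}$. Given real polynomials $q_v$ of total degree at most $n$ with $\|q_v\|\le\tau$, one for each vertex, let
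$$H=\delta F+\sum_v\chi_v\,q_v\circ T_v^{-1},$$
with $F$ and $\chi_v$ from Lemma~\ref{profile} and its proof. Then $|H|\le2\delta$ and $\|\partial^\alpha H\|_\infty\le(Cm/\ell)^{|\alpha|}=(C\kappa/\Gamma_1)^{|\alpha|}$ for $|\alpha|\le m$. We fix $\Gamma_1$ so that Lemma~\ref{slow} applies, and call $u$ the resulting mask.

The function
$$\Delta_v=I(u)\circ T_v-(\sqrt h+\delta F_v+q_v)^2$$
is holomorphic in the unit bidisc. It is bounded there by $e^{Cm}$, by \eqref{growth}, and it is bounded by $C2^{-m}$ on $[-1/12,1/12]^2$. Let $\varpi$ be the harmonic measure of $[-1/12,1/12]$ in the unit disc slit along this segment. The two-constants theorem, applied in each variable, gives
$$\log|\Delta_v(x,y)|\le\varpi(x)\varpi(y)\log(C2^{-m})+\big(1-\varpi(x)\varpi(y)\big)Cm.$$
Since $\varpi(x)\to1$ as $x\to0$, there is $0<r_0\le1/12$, independent of $\Gamma_2$ and $L$, such that
\begin{equation}\label{Delta}
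|\Delta_v(x,y)|\le C2^{-m/2}\qquad\text{for complex }|x|,|y|\le r_0.
\end{equation}
We now fix $\Gamma_2$ so that
\begin{equation}\label{G2}
(2/r_0)^{n+1}\le2^{m/16}.
\end{equation}

\emph{Step 2: a fixed point.} Let $\mathcal Jf$ be the Taylor polynomial of $f$ at $0$ of total degree $n$. Consider the continuous map
$$(q_v)_v\longmapsto\Big(-\frac1{2\sqrt h}\,\mathcal J\big(2\delta F_vq_v+q_v^2+\Delta_v\big)\Big)_v.$$
By Cauchy's estimates, \eqref{Delta} and \eqref{G2}, each component of the image has norm at most
$$C\big(\delta n^2\tau+\tau^2+n^2r_0^{-n}2^{-m/2}\big)\le\tau$$
for large $L$. Brouwer's theorem provides a fixed point, which we use from now on.

Let $\Psi=I(u)-(\sqrt h+\delta F)^2$. Near the origin,
$$\Psi\circ T_v=2\sqrt h\,q_v+2\delta F_vq_v+q_v^2+\Delta_v.$$
The right side vanishes to order $n+1$ at $0$ and is bounded by $C\tau$ for complex $|x|,|y|\le r_0$. By the Schwarz lemma and Cauchy's estimate,
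$$|\Psi|+\ell|\nabla\Psi|\le C\tau(2/r_0)^{n+1}\varrho^n\qquad\text{where }\varrho\le r_0/2.$$
On all of $B_{R_1}$ we have $|\Psi|\le C\tau$. We also have $|D^2\Psi|\le C(m/\ell)^2$, by \eqref{growth} and Lemma~\ref{profile}(a). Taylor's formula with step $\ell\sqrt\tau/m$ then gives $\ell|\nabla\Psi|\le Cm\sqrt\tau$ on the parallelograms. Where $\varrho\ge r_0/2$, \eqref{G2} gives $\sqrt\tau\le2^{-m/16}\varrho^n$. Since $m\ge L\log L$, we have $Cm2^{-m/16}\le\delta^2$ for large $L$. We conclude that
\begin{equation}\label{Psi}
|\Psi|\le\delta^2\varrho^n\ \text{ in }B_{R_1},\qquad\ell|\nabla\Psi|\le\delta^2\varrho^n\ \text{ on each }\mathcal R_{v,\gamma}.
\end{equation}

\emph{Step 3: the signs.} We have $I(u)-h=\delta F(2\sqrt h+\delta F)+\Psi$. By \eqref{Psi} and Lemma~\ref{profile}(c),
\begin{equation}\label{gray}
\varsigma\,(I(u)-h)\ge\delta^{n+2}+\iota\,\delta^2M(\delta)
\end{equation}
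in $B_{R_1}\setminus\Sigma$. Outside $B_{R_1}$ we have $H=-\delta$, so $I(u)\le(\sqrt h-\delta)^2+C2^{-m}$, and \eqref{gray} holds there too. If $\iota=0$, Lemma~\ref{profile}(d) and \eqref{Psi} give $\varsigma_v\ell\,\partial_{b_v}I(u)\ge\delta^{n+2}$ on $\mathcal R_{v,\gamma}$.

\emph{Step 4: a binary mask.} Divide the plane into squares of side $1/j$, and each square into $j^2$ pixels. In each square open $\lfloor j^2\bar u\rfloor$ pixels, where $\bar u$ is the mean of $u$ on that square. For large $j$ this defines a pixel mask $u_j$, and $u_j\to u$ weakly$^*$ in $L^\infty$. The supports are bounded, so $\hat u_j\to\hat u$ locally uniformly. Since $\hat K$ and $\mu$ have compact support, $I(u_j)\to I(u)$ and $\nabla I(u_j)\to\nabla I(u)$ uniformly in $\R^2$. By Step 3, $u_j$ has the required properties for large $j$.
\end{proof}

\section{Analysis of the optimal error}\label{analysis}

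\begin{proof}[Proof of Theorem~\ref{main1}]
Put $\lambda=\log(1/\varepsilon)$ and $c_0=c_1/3$. The hypothesis forces $\kappa\to\infty$ as $\varepsilon\to0$.

For the lower bound, suppose that $u\in A$ and $\epe(\Omega_{h'}(u))<E_1$ whenever $|h'-h|\le\varepsilon$. Then $\varsigma(I(u)-h)\ge\varepsilon$ at all points at distance at least $E_1$ from $\partial\Omega_0$. Take the chart at any vertex with $\ell=1/\kappa$, and let $M_1=M_0e^{4\Lambda}+1$. By \eqref{growth},
$$f=\varsigma_v\big(I(u)\circ T_v-h\big)/M_1\in\mathcal C.$$
Put $\delta=C\kappa E_1$. By \eqref{chart}, either $\delta\ge1$ or $M(\delta)\ge\varepsilon/M_1$. Theorem~\ref{extremal} then gives $\log(1/\delta)\le(c_*+o(1))\sqrt\lambda$ as $\varepsilon\to0$, uniformly in $u$ and $\kappa$. This is the lower bound.

For the upper bound, let $L=\lfloor(c_*-\eta/2)\sqrt\lambda\rfloor$ and $\delta=e^{-L}$. Then $L\le c_1\kappa/\log\kappa\le\kappa$, so \eqref{param} holds. By Theorem~\ref{extremal},
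$$\delta^2M(\delta)=\exp\big(-(c_*^{-2}+o(1))L^2\big)\ge\varepsilon$$
for small $\varepsilon$. Let $u$ be the pixel mask of Proposition~\ref{construct} with $\iota=1$. For $|h'-h|\le\varepsilon$ we have $\Omega_{h'}(u)\Delta\Omega_0\subset\Sigma$. Hence, for small $\varepsilon$,
$$\kappa\,\epe(\Omega_{h'}(u))\le2\kappa\ell\delta\le C(L\log L)e^{-L}\le e^{-(c_*-\eta)\sqrt\lambda},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
\emph{The lower bound.} Let $u\in A$, and suppose that $|\Omega(u)\Delta\Omega_0|\le e^{-3L}$ with $L$ large. We show that $L\log L\le C\kappa$. This excludes $L=C_2\kappa/\log\kappa$ for a large constant $C_2$, and so proves the bound.

Take a chart with $\ell=\ell_0$, and let $f=\varsigma_v(I(u)\circ T_v-h)$. Fix $x_0\ge1$ with $|T_v(x_0,0)|\ge R'$. By \eqref{bounds} and \eqref{growth}, the entire function $f$ satisfies $|f(x_0,0)|\ge h/2$, and $|f|\le e^{C\kappa}$ for $|x|,|y|\le4x_0$.

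Let $(s,t)\in[-L,0]^2$. If $\Pi_f(s,t)>0$, then by \eqref{chart} one of the points $T_v(\pm e^s,\pm e^t)$ lies in $\Omega(u)\Delta\Omega_0$. These four maps have Jacobian at least $ce^{-2L}$ in absolute value, and $\{\Pi_f=0\}$ is a null set. So the subset of $[-L,0]^2$ where $\Pi_f\ge0$ has area at most $Ce^{-L}$.

The Taylor polynomials of $f$ converge locally uniformly. By Fatou's lemma, one of sufficiently high degree, $p$, satisfies the same area bound with a larger constant. We may also assume that
$$|p(x_0,0)|\ge h/4,\qquad\log|p|\le C_3\kappa\quad\text{for }|x|,|y|\le4x_0,$$
where $C_3$ is independent of $u$ and $\kappa$.

Let $N_0(s)$ be the mean of $\log|p(x,0)|$ on $|x|=e^s$. The function $\log|p(\cdot,0)|-C_3\kappa$ is subharmonic and nonpositive in $|x|\le2x_0$. The Poisson kernel of this disc at $x_0$ is at least $1/3$. Hence
$$\log(h/4)-C_3\kappa\le\tfrac13\big(N_0(\log2x_0)-C_3\kappa\big),$$
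so $N_0(\log2x_0)\ge-C\kappa$. Since $N_0$ is convex and $N_0(\log4x_0)\le C_3\kappa$, we get $N_0(-1)\ge-C\kappa$. Subharmonicity in $y$ gives $N_p(-1,-L)\ge N_0(-1)$. Proposition~\ref{barrier}, with $s_0=0$ and $a=L$, and \eqref{Uval} now yield
$$-C\kappa\le N_p(-1,-L)\le C_3\kappa-\frac{2L}{\pi^2}\log\frac{2L}\pi+CLe^{-L/2}.$$
Thus $L\log L\le C\kappa$.

\emph{The upper bound.} Take $L=\lfloor c_1\kappa/\log\kappa\rfloor$. Let $u$ be the pixel mask of Proposition~\ref{construct} with $\iota=0$, and let $\Omega=\Omega(u)$. Both $\Omega\Delta\Omega_0$ and $Z=\{I(u)=h\}$ lie in $\Sigma$. In particular
$$|\Omega\Delta\Omega_0|+\epe(\Omega)\le C\delta.$$

It remains to estimate the perimeter. Remove a length $C\ell\delta$ from both ends of each edge, and surround the remaining segments by disjoint rectangles of half-width $3\ell\delta$. The function $\chi_\Omega$ has variation at least $1$ on each normal cross-section. So $P(\Omega)\ge P(\Omega_0)-C\delta$.

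In the other direction, $P(\Omega)\le\mathcal H^1(Z)$. The set $Z$ is a compact real analytic set with empty interior, so it is a finite union of points and smooth arcs. Any line that meets $Z$ contains a point of $\partial B_{R'}$, where $|I(u)-h|\ge h/2$. Jensen's formula centered at this point, together with \eqref{growth}, shows that the line meets $Z$ in at most $C\kappa$ points. By the area formula, the length of $Z$ in a disc of radius $C\ell\sqrt\delta$ is then at most $C\kappa\sqrt\delta$.

In $\mathcal R_{v,\gamma}$ we use the coordinates $(s,t)$ of its definition, in which arclength is at most $|\mathrm ds|+|\mathrm dt|$. Each segment $s=\mathrm{const}$ meets $Z$ at most once, because $\partial_{b_v}I(u)\ne0$. Each segment $t=\mathrm{const}$ meets it at most $C\kappa$ times. Therefore
$$\mathcal H^1(Z\cap\mathcal R_{v,\gamma})\le\tfrac12\operatorname{length}(\gamma)+C\kappa\delta.$$
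Summing over the covering of $\Sigma$ gives $P(\Omega)\le P(\Omega_0)+C\kappa\sqrt\delta$. Altogether,
$$d(\Omega,\Omega_0)+\epe(\Omega)\le C\kappa e^{-L/2}\le e^{-c\kappa/\log\kappa}$$
for large $\kappa$.
\end{proof}

\section{An application to perceptrons}\label{perc}

For odd $n$, let $d_n$ be the least degree of a real polynomial on $\{-1,1\}^n\times\{-1,1\}^n$ that is positive when both blocks have positive sum, and negative otherwise. By \cite{BRS,Sh}, $d_n$ is comparable to $\log n$.

\begin{teo}
As $n\to\infty$, $d_n=(\sqrt2/\pi+o(1))\log n$.
\end{teo}

\begin{proof}
By averaging over the permutations of each block \cite{MP}, $d_n$ is the least total degree of a real polynomial $p(x,y)$ that has the sign of $\min(x,y)$ at all odd integers $|x|,|y|\le n$. Fix $0<\eta<1/2$.

Let $p$ be such a polynomial, of degree $d$. For the lower bound we may assume that $d\le\log n$. By Lemma~\ref{four}, its amoeba contains $(\log x,\log y)$ for all positive odd $x,y\le n$. The components of the complement of an amoeba are convex, and their number is at most the number of lattice points in the Newton polygon \cite{FPT}, hence at most $(d+1)^2$. For large $n$, each component meets $[\eta\log n,\log n]^2$ in a convex set of inradius at most $3n^{-\eta}$ and perimeter at most $4\log n$. Such a set has area at most $12n^{-\eta}\log n$. Theorem~\ref{PRteo} therefore gives
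$$(1-\eta)^2\log^2n-o(1)\le\pi^2d^2/2.$$

Conversely, fix $\beta>1/\pi$. The triangle $\{\xi_1,\xi_2>0,\ \xi_1+\xi_2<\sqrt2\beta\}$ has area $\beta^2$. By the theorems of Brenier and Caffarelli \cite{Bre,Caf}, the uniform probability measure on a bounded convex domain can be transported to that on any other by the gradient of a convex function that is smooth in the interior. So there is a smooth convex $V$ on $(0,1)^2$, with $\det D^2V=\beta^2$, whose gradient takes values in the triangle.

Take $S'=[\eta,1-\eta]^2$ and $L=(\log n)/(1-2\eta)$ in \eqref{pL}. Then $p_L$ is a polynomial of degree at most $\sqrt2\beta L$. By Proposition~\ref{laplace}(b), for large $n$ the polynomial $-p_L(-e^{\eta L}x,-e^{\eta L}y)$ has the sign of $\min(x,y)$ whenever $1\le|x|,|y|\le n$. Letting $\eta\to0$ and $\beta\to1/\pi$ completes the proof.
\end{proof}

\section{Discussion}\label{disc}

The band limit alone does not stop the correction of a corner at the length $1/\kappa$. It stops it only at $\exp(-\Theta(\kappa/\log\kappa))$. Above that scale the obstruction is the stability of the print: an error $\delta/\kappa$ leaves a threshold tolerance of $\exp(-(8G/\pi^3+o(1))\log^2(1/\delta))$.

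The lower bounds use only \eqref{bounds} and the band limit of the intensity. They therefore also hold for phase-shifting masks, that is, complex $u$ with $|u|\le1$ supported in $B_R$, and for any integrable band-limited kernel.

The construction of Section~\ref{masks} does not need $K\in L^1$, since Lemma~\ref{slow} itself gives $I(u)\le2$ for the masks involved. So the upper bounds hold for the Jinc kernel $\hat K=\chi_{B_1}$. For this kernel, both theorems hold within the class of masks that satisfy \eqref{bounds} with fixed $M_0\ge2$ and $R'>R$. Because $I(u)\le C\kappa^2$ for every $u\in A$, Theorem~\ref{main1} also holds for it without that restriction when $\log(1/\varepsilon)/\log\kappa\to\infty$. We have not proved the lower bound of Theorem~\ref{main2} for the Jinc kernel and unrestricted masks.

Our results are asymptotic and concern the scalar model. The lower bounds remain valid under any manufacturing constraint, but the upper bounds place no limit on the pixel size or on the perimeter of the mask. The optimal error under such a limit, or under the perimeter penalty of \cite{RS,RSW} with a fixed weight, remains to be determined.

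\end{document}
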